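\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\met}{\langle\ ,\ \rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Einstein metrics from spin representations]{Non-naturally reductive Einstein metrics on compact Lie groups from spin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein metrics, compact Lie groups, naturally reductive metrics, spin representations}
\subjclass[2020]{Primary 53C25; Secondary 53C30, 17B20}

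\begin{document}

\begin{abstract}
Arvanitoyeorgos, Mori and Sakane showed, with the help of computer algebra, that $SO(n)$ ($n\ge 11$), $Sp(n)$ ($n\ge 3$), $E_6$, $E_7$ and $E_8$ carry left-invariant Einstein metrics which are not naturally reductive. We give a short proof by hand, using one construction for all of these groups.
\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric whose Ricci tensor $r$ is a constant multiple of the metric; see \cite{Be} for background. On a compact simple Lie group the bi-invariant metrics have this property. D'Atri and Ziller \cite{DZ} found many further left-invariant examples, all naturally reductive, and asked whether there are any others.

The first ones were found by Mori \cite{Mo} on $SU(n)$, $n\ge 6$. Arvanitoyeorgos, Mori and Sakane \cite{AMS} then proved Theorem \ref{main} below. They fiber the groups over K\"ahler C-spaces and analyze polynomials of degree up to $16$, family by family, with a computer algebra system. More groups and more metrics were obtained in \cite{CL,ASS1,ASS2,CC,CS}, in several cases through Gr\"obner bases.

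The closest method to ours is that of Yan and Deng \cite{YD1,YD2}. They rescale the Killing form along a chain of subgroups $H\subset K\subset G$, and they require certain Casimir operators to be scalar in place of assuming irreducibility. We take both ideas from them. Their existence theorem assumes that the standard metric of $G/H$ is Einstein. It covers $E_6$, $E_7$ and $E_8$, but the groups $SO(n)$ and $Sp(n)$ in their list \cite[Table B]{YD2} all have $n$ composite.

We use a different supply of chains. Each of our groups has a symmetric subalgebra with an ideal $\fso(p+1)$ that acts on the tangent space of the symmetric space by spin representations. These spaces appear together in the work of Moroianu and Semmelmann on even Clifford structures \cite{MS}. We rescale along $\fso(p)\subset\fso(p+1)$. Every standard generator of $\fso(p+1)$ has square $-\frac14$ on spinors, so the Ricci tensor is found by counting generators. Of the three Einstein equations, the first is linear in one unknown once a trivial factor is removed, and the second is quadratic in another. The third is solved by the intermediate value theorem, after checking one sign. This gives a new proof of the following result.

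\begin{theorem}[\cite{AMS}]\label{main}
Let $G$ be one of the compact Lie groups $SO(n)$ with $n\ge 11$, $Sp(n)$ with $n\ge 3$, $E_6$, $E_7$ or $E_8$. Then $G$ has a left-invariant Einstein metric which is not naturally reductive.
\end{theorem}

The proof uses only the standard formula for the Ricci tensor, five classical symmetric pairs, and the description of naturally reductive metrics in \cite{DZ}. No novelty is claimed for the individual metrics. For $Sp(n)$ they lie in the family with symmetry $Sp(1)\times Sp(1)\times Sp(n-2)$ studied in \cite{ASS2,CC}, and the analogous chain $\fso(8)\subset\fso(9)\subset\mathfrak f_4$ was used by Chen and Liang \cite{CL}.

\section{The Ricci tensor of a left-invariant metric}

Let $G$ be a compact connected simple Lie group with Lie algebra $\fg$. We write $B$ for minus the Killing form of $\fg$, and $B_{\fl}$ for minus the Killing form of a subalgebra $\fl$. Fix a positive multiple $Q$ of $B$, and put $|X|^2=Q(X,X)$. A left-invariant metric is an inner product $\met=Q(A\,\cdot\,,\cdot)$ on $\fg$. By its eigenvalues and eigenspaces we mean those of $A$.

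A homogeneous metric is \emph{naturally reductive} if, for some transitive group of isometries and some reductive complement $\mathfrak p$ of the isotropy algebra, the maps $Y\mapsto[X,Y]_{\mathfrak p}$, $X\in\mathfrak p$, are skew-symmetric on $\mathfrak p$.

\begin{theorem}[D'Atri--Ziller {\cite[Theorem 3]{DZ}}]\label{DZ}
If a left-invariant metric on $G$ is naturally reductive, then there is a subalgebra $\fl$, with center $\fl_0$ and simple ideals $\fl_1,\dots,\fl_k$, such that $A$ preserves $\fl_0$ and acts as a scalar on each of $\fl_1,\dots,\fl_k$ and on the $Q$-orthogonal complement $\fl^\perp$.
\end{theorem}

In this situation an eigenspace which does not contain $\fl^\perp$ is an ideal of $\fl$. Hence \emph{a naturally reductive metric has at most one eigenspace which is not a subalgebra.}

\begin{lemma}\label{ricci}
Let $\{e_\alpha\}$ be a $Q$-orthonormal basis of $\fg$ with $Ae_\alpha=y_\alpha e_\alpha$, and put $X_{\alpha\beta}=Q([X,e_\alpha],e_\beta)$. If $AX=yX$ and $AY=zY$, then
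\begin{equation}\label{ric}
r(X,Y)=\sum_{\alpha,\beta}\frac{yz-(y_\alpha-y_\beta)^2}{4y_\alpha y_\beta}\,X_{\alpha\beta}Y_{\alpha\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_\alpha=e_\alpha/\sqrt{y_\alpha}$. By \cite[Corollary 7.38]{Be},
\begin{align*}
r(X,Y)={}&\frac12B(X,Y)-\frac12\sum_\alpha\langle[X,f_\alpha],[Y,f_\alpha]\rangle\\
&+\frac14\sum_{\alpha,\beta}\langle[f_\alpha,f_\beta],X\rangle\langle[f_\alpha,f_\beta],Y\rangle\\
={}&\sum_{\alpha,\beta}\Bigl(\frac12-\frac{y_\beta}{2y_\alpha}+\frac{yz}{4y_\alpha y_\beta}\Bigr)X_{\alpha\beta}Y_{\alpha\beta}.
\end{align*}
Now symmetrize the coefficient in $\alpha$ and $\beta$.
\end{proof}

\section{Decomposition associated to spin representations}

We use the symmetric decompositions $\fg=\fk\oplus\fm$ in the table below. In each of them $\fk=\fs\oplus\fc$ is a sum of two ideals, where $\fs\cong\fso(p+1)$ is the one written first. We put $d=\frac18\dim\fm$. The last three columns are explained after the table.

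\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$G$ & $\fs\oplus\fc$ & $\fm$ & $p$ & $d$ & $N$ & $\gamma$ & $b$\\
\hline
$SO(n)$ & $\fso(8)\oplus\fso(n-8)$ & $\mathbb R^8\otimes\mathbb R^{n-8}$ & $7$ & $n-8$ & $n-2$ & $n-9$ & $n-10$\\
$Sp(n)$ & $\fsp(2)\oplus\fsp(n-2)$ & $\mathbb H^2\otimes_{\mathbb H}\mathbb H^{n-2}$ & $4$ & $n-2$ & $n+1$ & $n-\frac32$ & $n-1$\\
$E_6$ & $\fso(10)\oplus\mathbb R$ & $\mathbb C^{16}$ & $9$ & $4$ & $12$ & $\frac34$ & $0$\\
$E_7$ & $\fso(12)\oplus\fsp(1)$ & $\mathbb H^{16}\otimes_{\mathbb H}\mathbb H$ & $11$ & $8$ & $18$ & $\frac32$ & $2$\\
$E_8$ & $\fso(16)\oplus 0$ & $\mathbb R^{128}$ & $15$ & $16$ & $30$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}

In every row, $\fm$ is a sum of spin or half-spin modules of $\fs$ (see \cite[Theorem 2.14]{MS}). For $Sp(n)$ this is because $\mathbb H^2$ is the spin module of $\fsp(2)\cong\fso(5)$. For $SO(n)$ we twist the identification $\fs\cong\fso(8)$ by triality, so that $\mathbb R^8$ becomes a half-spin module. The standard generators $e_{ij}=E_{ij}-E_{ji}$ ($0\le i<j\le p$) of $\fso(p+1)$ act on spinors as one half of a product of two anticommuting Clifford units. Thus
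\begin{equation}\label{spin}
(\ad e_{ij})^2=-\tfrac14\,\mathrm{id}\quad\text{on }\fm .
\end{equation}

Since $\fs$ is simple, we may normalize $Q$ so that the $e_{ij}$ are orthonormal. Let $\fh=\fso(p)$ be spanned by the $e_{ij}$ with $i\ge1$, and let $\fn$ be spanned by the $e_{0j}$. We obtain a $Q$-orthogonal decomposition
\begin{equation}\label{dec}
\fg=\fh\oplus\fn\oplus\fc\oplus\fm,
\end{equation}
with $[\fh,\fn]\subset\fn$, $[\fn,\fn]=\fh$, $B_{\fs}=2(p-1)Q|_{\fs}$ and $B_{\fh}=2(p-2)Q|_{\fh}$. Also $B_{\fc}=2b\,Q|_{\fc}$ for a constant $b$: in the classical cases both forms are multiples of the trace form, and otherwise $\fc$ is simple or abelian. For $E_8$ we set $b=0$. Finally, put
\[
N=p-1+d,\qquad \gamma=N-\frac{p(p+1)}8 .
\]

\begin{lemma}\label{traces}
We have $B=2NQ$, and the following hold.

{\rm(1)} The form $\tau(X,Y)=-\tr(\ad X\ad Y|_{\fm})$ on $\fk$ equals $2dQ$ on $\fs$ and $2(N-b)Q$ on $\fc$, and $\tau(\fs,\fc)=0$.

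{\rm(2)} Let $X\in\fm$ with $|X|=1$. The sum of $|[e_\alpha,X]|^2$ over a $Q$-orthonormal basis of $\fh$, $\fn$ or $\fc$ equals $p(p-1)/8$, $p/4$ or $\gamma$, respectively.
\end{lemma}

\begin{proof}
By (\ref{spin}), $B(e_{ij},e_{ij})=2(p-1)+\frac14\dim\fm=2N$. Part (1) follows from $\tau=B|_{\fk}-B_{\fk}$. In part (2), each $e_{ij}$ contributes $\frac14$ by (\ref{spin}), which gives the first two sums. Since $\ad X$ is skew-symmetric and interchanges $\fk$ and $\fm$, the sum over a basis of $\fk$ is $\frac12B(X,X)=N$. This gives the third.
\end{proof}

Summing (2) over a basis of $\fm$ and comparing with (1) gives $4d\gamma=(N-b)\dim\fc$. This yields the values of $b$ in the table.

\section{Einstein metrics on the groups $SO(n)$, $Sp(n)$, $E_6$, $E_7$ and $E_8$}

For $u,x,v>0$ let
\begin{equation}\label{metric}
\met=u\cdot Q|_{\fh}+x\cdot Q|_{\fn}+v\cdot Q|_{\fc}+Q|_{\fm}.
\end{equation}

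\begin{proposition}\label{components}
The summands of {\rm(\ref{dec})} are mutually orthogonal for the Ricci tensor $r$ of the metric {\rm(\ref{metric})}. On $\fh$, $\fn$, $\fc$, $\fm$ we have $2r=r_i\,\met$ with $i=1,2,3,4$ respectively, where
\begin{align*}
r_1&=\frac{p-2}{u}+\frac{u}{x^2}+du, & r_2&=(p-1)\frac{2x-u}{x^2}+dx,\\
r_3&=\frac bv+(N-b)v, & r_4&=2N-\frac{p(p-1)}8u-\frac p4x-\gamma v .
\end{align*}
\end{proposition}

\begin{proof}
We apply (\ref{ric}) in a basis adapted to (\ref{dec}). If $X\in\fk$ and $Y\in\fm$, then $\ad X$ preserves $\fk$ and $\fm$ while $\ad Y$ interchanges them, so all terms vanish. Next, on $\fk$ the operators of $\ad\fh$ preserve $\fh$ and $\fn$, those of $\ad\fn$ interchange them, both annihilate $\fc$, and those of $\ad\fc$ annihilate $\fs$. So if $X,Y$ lie in different summands of $\fk$, only the terms with $e_\alpha,e_\beta\in\fm$ remain. Their sum is $\frac14yz\,\tau(X,Y)=0$.

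Now let $|X|=1$. For $X\in\fh$, the sums of $X_{\alpha\beta}^2$ over the blocks $\fh\times\fh$, $\fn\times\fn$ and $\fm\times\fm$ are $2(p-2)$, $2$ and $2d$. Hence
\[
2r(X,X)=p-2+\frac{u^2}{x^2}+du^2=ur_1 .
\]
For $X\in\fn$, the blocks $\fh\times\fn$ and $\fn\times\fh$ together give $2(p-1)$, and $\fm\times\fm$ gives $2d$. Hence
\[
2r(X,X)=(p-1)\frac{x^2-(x-u)^2}{ux}+dx^2=xr_2 .
\]
For $X\in\fc$, the blocks $\fc\times\fc$ and $\fm\times\fm$ give $2b$ and $2(N-b)$, so $2r(X,X)=vr_3$. For $X\in\fm$, only $\fk\times\fm$ and $\fm\times\fk$ contribute, and Lemma \ref{traces}(2) gives
\[
2r(X,X)=\sum_{e_\alpha\in\fk}(2-y_\alpha)\,|[e_\alpha,X]|^2=r_4 .\qedhere
\]
\end{proof}

\begin{proposition}\label{notNR}
If $x\ne1$ and $x\ne u$, then the metric {\rm(\ref{metric})} is not naturally reductive.
\end{proposition}

\begin{proof}
The eigenspace for $x$ contains $\fn$ but not $[\fn,\fn]=\fh$. The eigenspace for $1$ contains $\fm$ but not $\fn$, whereas $\fm$ generates the simple Lie algebra $\fg$. These two eigenspaces are distinct and neither is a subalgebra. By the observation after Theorem \ref{DZ}, the metric is not naturally reductive.
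\end{proof}

\begin{proposition}\label{solution}
For each group in Theorem {\rm\ref{main}}, the system $r_1=r_2=r_3=r_4$ has a positive solution with $x>1$ and $u<x$.
\end{proposition}

For $E_8$ the unknown $v$ and the equation involving $r_3$ are superfluous, but keeping them does no harm since $\gamma=0$.

\begin{proof}
We regard $x\ge1$ as a parameter and solve the equations one at a time. Since
\[
r_1-r_2=\frac{(u-x)\bigl((p+dx^2)u-(p-2)x\bigr)}{ux^2},
\]
the equation $r_1=r_2$ holds for
\[
u=u(x)=\frac{(p-2)x}{p+dx^2}.
\]
Let $e=e(x)$ be the common value of $r_1$ and $r_2$. In every row of the table, $(p-2)/(p+d)<2/3$ and $d\ge(p-1)/3$. Therefore $u/x<2/3$, and
\[
e-N>(p-1)\Bigl(\frac4{3x}-1\Bigr)+d(x-1)\ge\frac{(p-1)(x-2)^2}{3x}\ge0 .
\]

The equation $r_3=e$ reads
\begin{equation}\label{quad}
(N-b)v^2-ev+b=0 .
\end{equation}
If $b=0$, take $v=e/N$. If $b>0$, the left side is positive at $v=0$ and negative at $v=1$, so it has exactly one root in $(0,1)$, and we take this root. In both cases $v=v(x)$ is positive and continuous on $[1,\infty)$.

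It remains to find a zero in $(1,\infty)$ of the continuous function
\[
F(x)=e-r_4=e+\frac{p(p-1)}8u+\frac p4x+\gamma v-2N .
\]
As $F(x)>px/4-2N$, it is positive for large $x$. So it suffices to find one point $x\ge1$ with $F(x)<0$.

Take $x=1$ and put $\delta=(p-1)(1-u)$, so that $0<\delta<p-1$. Then $e=N+\delta$. Using $N=\frac{p(p-1)}8+\frac p4+\gamma$, we get
\begin{equation}\label{F1}
F(1)=\Bigl(1-\frac p8\Bigr)\delta-\gamma(1-v).
\end{equation}

\smallskip
1) \emph{The exceptional groups.} For $E_7$ and $E_8$ we have $p>8$ and $\gamma(1-v)\ge0$, so $F(1)<0$. For $E_6$ we have $v=1+\delta/12$, so $F(1)=-\delta/8+\delta/16<0$.

\smallskip
2) \emph{The groups $SO(n)$, $n\ge11$, and $Sp(n)$, $n\ge4$.} Here $b>0$, and (\ref{quad}) can be written as $\delta v=(1-v)\bigl(b-(N-b)v\bigr)$. Thus $\delta v<b(1-v)$, that is, $1-v>\delta/(b+\delta)$. By (\ref{F1}),
\[
F(1)<\delta\Bigl(1-\frac p8-\frac{\gamma}{b+\delta}\Bigr).
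\]
For $SO(n)$ we have $p=7$ and $b+\delta<n-4<8(n-9)=8\gamma$. For $Sp(n)$ we have $p=4$ and $\delta=3n/(n+2)\le n-2$, so $b+\delta\le2n-3=2\gamma$. In both cases $F(1)<0$.

\smallskip
3) \emph{The group $Sp(3)$.} Here we take $x=3/2$ instead. The exact values are $u=0.48$ and $e=4.86$. The polynomial $2v^2-4.86v+2$ in (\ref{quad}) is negative at $0.6$, so $v<0.6$. Hence
\[
F(3/2)<4.86+0.72+1.5+0.9-8<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert a solution from Proposition \ref{solution} into (\ref{metric}). The resulting left-invariant metric is Einstein by Proposition \ref{components}, and it is not naturally reductive by Proposition \ref{notNR}.
\end{proof}

\end{document}
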